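\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Germ}{\mathbf{Germ}}
\newcommand{\Prof}{\mathcal{P}\mathit{rof}}
\newcommand{\Tense}{\mathcal{T}\!\mathit{ense}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ev}{\mathrm{ev}}
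\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}

\title{Exact chain rules and convergent Newton series\\ for tense functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lax chain rule for the discrete Jacobian is shown to be a restriction of an exact chain rule, valid for all tense functors between presheaf categories. Cutting this down to iterated partial differences gives a Fa\`a di Bruno formula. For each order of truncation we determine the outer functors, and the inner functors, for which the formula remains exact. This rests on a criterion for convergence: a tense functor is the sum of its Newton series if and only if it preserves sifted colimits. Reflexive coequalizers alone suffice precisely when there is no measurable cardinal. Without any set-theoretic assumption, all finitary tense functors, and all accessible ones preserving reflexive coequalizers, are sums of Newton series in an enlarged category of variables.
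\end{abstract}

\section*{Introduction}

We take up the difference calculus of \citet{Par24b}, which has two main results about tense functors $\Set^\A\to\Set^\B$. One is a comparison of Jacobian profunctors
\[
\gamma\colon \Delta[G](F\Phi)\otimes_\B\Delta[F](\Phi)\longrightarrow\Delta[GF](\Phi),
\]
which is natural, associative and normal but seldom invertible (his Theorem 4.2). The other is an adjunction between iterated differences and Newton summation, whose counit is invertible on the functors already presented as sums, the soft analytic ones (his Theorems 5.1 and 5.2). Neither says how to tell from a functor whether the comparison in question is invertible.

The numerical case suggests that these are one problem. If $\Delta f(x)$ is a natural number, then
\[
\Delta[gf](x)=\sum_{m\ge1}\Delta^m[g](f(x))\binom{\Delta f(x)}{m}.
\]
This is a Newton series for $g$, of which $\gamma$ keeps the first term.

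Our first main result extends the Jacobian to a profunctor for which the chain rule is an isomorphism for \emph{all} tense functors (Theorem~\ref{Thm-Exact}). Its proof is short, but it uses large categories, and most of the work goes into deciding how far they can be cut down. The convergence theorem (Theorem~\ref{Thm-Conv}) says that the Newton series of a tense functor converges if and only if the functor preserves sifted colimits. It also says that the filtered ones among these come for free, apart from one chain for each measurable cardinal. Theorem~\ref{Thm-Class} extends the Newton adjunction so as to recover functors that the original series misses, including every finitary tense functor. Finally, Theorems~\ref{Thm-Outer} and~\ref{Thm-Inner} give necessary and sufficient conditions, on $G$ alone and on $F$ alone, for the chain rule truncated at order $k\le\infty$ to be exact. The case $k=1$ settles the question for $\gamma$.

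The closest earlier result on convergence is that of \citet{SzaZaw15}. Their semi-analytic endofunctors of $\Set$ are the soft analytic ones, and they show that these are the finitary functors preserving pullbacks along monos. We shall see that the corresponding criterion, finitary and tense, holds in several variables only when $\A$ is essentially discrete. The filter of an element comes from \citet{Trn71} and \citet{Kou71}; see also \citet{Gum05}. Our germ functors are instances of the reduced representables of \citet{AdaKouTrn01}. The idea that preserving coequalizers forces countable completeness is taken from the theorem of \citet{Trn71} and \citet{Bla76} on exact functors. For maps of abelian groups, discrete Fa\`a di Bruno formulas are due to \citet{DuaTor08} and, in the form indexed by coverings that we categorify, to \citet{Har26}. A composition of soft symmetric sequences is implicit in the work of \citet{Oli21} on resource monads.

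\section{Germs}

Iterated differences at $0$ are representable, once we admit only tense transformations between functors. This section introduces the representing objects. We work in ZFC, and $\A,\B,\bC$ are small categories.

\subsection{Tense functors}

Write $y_A=\A(A,-)$, and call a sum of representables \emph{free}. The constant functor with value $I$ is $\ul I$. A profunctor $\A\nrightarrow\B$ is a functor $\A^{op}\times\B\to\Set$.

A functor $\Set^\A\to\Set^\B$ is \emph{tense} if it preserves complemented subobjects and their pullbacks along arbitrary morphisms. A transformation is \emph{tense} if its naturality squares at complemented subobjects are pullbacks. Functors preserving binary coproducts are tense, as are set-valued functors preserving finite limits. Put $\cT_\A=\Tense(\Set^\A,\Set)$, with tense transformations as morphisms.

The partial difference is $\Delta_A[F](\Phi)=F(\Phi+y_A)\setminus F\Phi$, and the Jacobian is the profunctor $\Delta[F](\Phi)(A,B)=\Delta_A[F](\Phi)(B)$. We use four facts from \citet{Par24b}, namely his Propositions 2.7 and 2.9 and Theorems 2.1 and 3.5.
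\begin{itemize}
\item[(T1)] Tense functors and tense transformations form a $2$-category.
\item[(T2)] $F$ is tense if and only if $B\mapsto \ev_BF$ is a functor $\B\to\cT_\A$, and $t$ is tense if and only if every $\ev_Bt$ is.
\item[(T3)] $\cT_\A$ has small colimits, and they are pointwise.
\item[(T4)] For $\vec A=\langle A_1,\dots,A_n\rangle$, the iterated difference $\Delta_{\vec A}[F](\Phi)$ consists of the \emph{new} elements of $F(\Phi+\sum y_{A_i})$, those not in $F(\Phi+\sum_{i\in U}y_{A_i})$ for any $U\subsetneq n$.
\end{itemize}

The category $\dn\A$ has the finite sequences $\vec A$ as objects. A morphism from $\vec A$ to $\langle A'_1,\dots,A'_m\rangle$ is a surjection $\sigma\colon m\to n$ together with morphisms $A_{\sigma j}\to A'_j$. The \emph{Newton series} of $F$ is
\[
\bar F(\Phi)(B)=\int^{\vec A\in\dn\A}\Delta_{\vec A}[F](0)(B)\times\Phi A_1\times\dots\times\Phi A_n .
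\]
The counit $\bar F\to F$ sends the class of $(x,\ \phi\colon\sum y_{A_i}\to\Phi)$ to $F\phi(x)$. When it is invertible the series \emph{converges}, and $F$ is \emph{soft analytic}.

\subsection{The filter of an element}

Every $X$ in $\Set^\A$ is the sum of its connected components. Its complemented subobjects are the subsums $X_U$ for $U\subseteq\pi_0X$. The inverse image of $Y_V$ along $f\colon X\to Y$ is $X_{f^{-1}V}$, where we write $f$ also for $\pi_0f$. Filters are allowed to be improper.

\begin{definition}
For $H$ in $\cT_\A$ and $x\in HX$, let
\[
s(x)=\{U\subseteq\pi_0X\mid x\in H(X_U)\}.
\]
We say that $x$ has \emph{finite order} if $s(x)$ is an intersection of finitely many ultrafilters (possibly none).
\end{definition}

Since $H$ preserves intersections of two complemented subobjects, $s(x)$ is a filter. The definition of tense translates as follows.
\begin{itemize}
\item[(S1)] $Hf(x)\in H(Y_V)$ if and only if $f^{-1}V\in s(x)$.
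\item[(S2)] A natural transformation $t$ between tense functors satisfies $s(x)\subseteq s(tx)$. It is tense if and only if equality always holds.
\item[(S3)] In a finite product of tense functors, $s(x_1,\dots,x_n)=\bigcap s(x_i)$.
\end{itemize}

\subsection{Germ functors}

\begin{definition}
For a filter $\cF$ on $\pi_0X$, the \emph{germ functor} $R_{X,\cF}\colon\Set^\A\to\Set$ is
\[
R_{X,\cF}(Y)=\varinjlim_{U\in\cF}\Set^\A(X_U,Y).
\]
\end{definition}

The colimit is filtered, so $R_{X,\cF}$ preserves finite limits and is tense. Let $\Germ(\A)$ be the full subcategory of $\cT_\A$ on the functors isomorphic to germ functors. The germ $[f]$ of $f\colon X_U\to Y$ lies in $R_{X,\cF}(Y_V)$ exactly when $f^{-1}V\in\cF$. In particular $\iota=[1_X]$ has $s(\iota)=\cF$.

\begin{proposition}\label{Prop-Yoneda}
Let $H$ be in $\cT_\A$. Evaluation at $\iota$ is a bijection from the natural transformations $R_{X,\cF}\to H$ to the $x\in HX$ with $\cF\subseteq s(x)$. The transformation $\hat x$ corresponding to $x$ is tense if and only if $s(x)=\cF$. Thus, naturally in $H\in\cT_\A$,
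\begin{equation}\label{Eq-Split}
HX\cong\sum_{\cF}\cT_\A(R_{X,\cF},H).
\end{equation}
\end{proposition}

\begin{proof}
By Yoneda the natural transformations form the set $\varprojlim_{U\in\cF}H(X_U)=\bigcap_{U\in\cF}H(X_U)$, and $\hat x[f]=Hf(x)$. If $\hat x$ is tense, then $s(x)=s(\iota)=\cF$. If $s(x)=\cF$, then by (S1) both $V\in s(\hat x[f])$ and $V\in s([f])$ mean that $f^{-1}V\in\cF$. So $\hat x$ is tense by (S2).
\end{proof}

It follows that $\Germ(\A)$, though large, is locally small.

\subsection{Monomials}

\begin{definition}
A \emph{direction} is a germ functor $R_{X,\cU}$ with $\cU$ an ultrafilter. A \emph{monomial} is a finite product $M_{\vec D}=D_1\times\dots\times D_n$ of directions.
\end{definition}

A direction preserves finite coproducts, because an ultrafilter contains exactly one piece of any finite partition of one of its members. The filters of its elements are ultrafilters, so by (S2) every transformation between directions is tense. Each $\ev_A$ is a direction, with $X=y_A$, and in this way $\A$ is a full subcategory of the category of directions. By (T4) and Proposition~\ref{Prop-Yoneda},
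\begin{equation}\label{Eq-Rep}
\Delta_{\vec A}[H](0)\cong\cT_\A(M_{\vec A},H).
\end{equation}

\begin{proposition}\label{Prop-Mon}
\textup{(1)} If $\cU_1,\dots,\cU_n$ are distinct ultrafilters on $\pi_0X$ with intersection $\cF$, then $R_{X,\cF}\cong\prod R_{X,\cU_i}$.

\textup{(2)} For any full subcategory $\D$ of directions, $\vec D\mapsto M_{\vec D}$ is a full and faithful functor $\dn\D\to\Germ(\A)$.
\end{proposition}

\begin{proof}
(1) Choose pairwise disjoint $U_i\in\cU_i$. Every member of $\cF$ contains a union $\bigcup V_i$ with $V_i\subseteq U_i$ and $V_i\in\cU_i$. Such unions are in $\cF$, and a morphism on $X_{\bigcup V_i}$ is a tuple of morphisms on the $X_{V_i}$.

(2) Let $D_i=R_{X_i,\cU_i}$ and $X=\sum X_i$, and let $\cU'_i$ be the ultrafilter on $\pi_0X$ generated by $\cU_i$. Then $M_{\vec D}\cong R_{X,\cF}$ for $\cF=\bigcap\cU'_i$.

If $E$ is a direction then $EX=\sum EX_i$. An element of $EX_i$ has filter containing $\cF$, computed in $X$, if and only if it has filter containing $\cU_i$, computed in $X_i$. By Proposition~\ref{Prop-Yoneda}, every transformation $M_{\vec D}\to E$ is therefore uniquely a projection followed by some $D_i\to E$.

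So transformations $M_{\vec D}\to E_1\times\dots\times E_m$ correspond to functions $\sigma\colon m\to n$ together with morphisms $D_{\sigma j}\to E_j$, and they compose as in $\dn\D$. By (S3) the image of $\iota$ has filter $\bigcap_j\cU'_{\sigma j}$. This equals $\cF$ if and only if $\sigma$ is onto.
\end{proof}

\section{The exact chain rule}

In this section $F\colon\Set^\A\to\Set^\B$ and $G\colon\Set^\B\to\Set^\bC$ are arbitrary tense functors. We enlarge their Jacobians by adding a row and a column for every germ functor.

\subsection{Increments}

\begin{definition}
The \emph{increment} of $F$ at $\Phi$ is $F_\Phi(X)=F(\Phi+X)\setminus F\Phi$.
\end{definition}

Part (3) of the next lemma is the analogue of the chain rule axiom of \citet{AlvLem21}.

\begin{lemma}\label{Lem-Incr}
\textup{(1)} $F_\Phi$ is a tense functor, $F_\Phi0=0$, and the inclusions give a natural isomorphism $\theta_F\colon F\Phi+F_\Phi X\to F(\Phi+X)$.

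\textup{(2)} A tense $F\to F'$ and a morphism $\Phi\to\Phi'$ induce a tense $F_\Phi\to F'_{\Phi'}$.

\textup{(3)} There are isomorphisms $G_{F\Phi}F_\Phi\cong(GF)_\Phi$ and $\id_\Phi\cong\id$, natural in $F$, $G$, $\Phi$ and satisfying the associativity and unit laws.
\end{lemma}

\begin{proof}
(1) For any $f$, the inverse image of $\Phi$ along $\Phi+f$ is $\Phi$. So $F(\Phi+f)$ respects the complements of $F\Phi$, and the tense functor $F(\Phi+-)$ is the sum of a constant and a functor $F_\Phi$. A sum of two morphisms is a complemented mono only if both are, and a sum of two squares is a pullback only if both are. Hence $F_\Phi$ is tense.

(2) The transformation $F(\Phi+-)\to F'(\Phi'+-)$ is tense by (T1). Its naturality square at $0\hookrightarrow X$ is a pullback, so it splits as a sum. The second summand is tense as in (1).

(3) The isomorphism
\[
GF\Phi+G_{F\Phi}F_\Phi X\xrightarrow{\ \theta_G\ }G(F\Phi+F_\Phi X)\xrightarrow{\ G\theta_F\ }GF(\Phi+X)
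\]
is the canonical inclusion on the first summand. It therefore takes the second summand onto $(GF)_\Phi X$. This is natural because the $\theta$'s are. For a third functor $L$, both identifications of a triple composite are restrictions of $LG\theta_F\cdot L\theta_G\cdot\theta_L$. The unit laws are read off by taking $F$ or $G$ to be the identity.
\end{proof}

\subsection{The jet profunctor}

\begin{definition}
The \emph{jet} of $F$ at $\Phi$ is the profunctor $\Germ(\A)\nrightarrow\Germ(\B)$ given by
\[
\cJ[F](\Phi)(R,S)=\cT_\A(R,\,SF_\Phi).
\]
\end{definition}

A \emph{cover} of $n$ will mean a sequence of non-empty subsets, not necessarily distinct, with union $n$. We write $\vec A|U$ for the subsequence indexed by $U$.

\begin{proposition}\label{Prop-Cover}
For $\vec A$ of length $n$ and directions $D_1,\dots,D_m$ on $\Set^\B$,
\[
\cJ[F](\Phi)(M_{\vec A},M_{\vec D})\cong\sum_{U_1\cup\dots\cup U_m=n}\ \prod_{j=1}^mD_j\bigl(\Delta_{\vec A|U_j}[F](\Phi)\bigr),
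\]
the sum being over covers. In particular $\cJ[F](\Phi)(M_{\vec A},\ev_B)\cong\Delta_{\vec A}[F](\Phi)(B)$ for $n\ge1$, and the restriction of the jet to $\A$ and $\B$ is the Jacobian.
\end{proposition}

\begin{proof}
Let $X=\sum y_{A_i}$. A filter on $n$ has a least member, and $F_\Phi0=0$. So (T4) gives, for $V\subseteq n$,
\begin{equation}\label{Eq-Cube}
F_\Phi(X_V)=\sum_{\emptyset\ne U\subseteq V}\Delta_{\vec A|U}[F](\Phi).
\end{equation}
Directions preserve finite sums. Hence $M_{\vec D}F_\Phi(X_V)$ is the sum of the displayed products over all sequences of non-empty $U_j\subseteq V$. The new elements of $M_{\vec D}F_\Phi(X)$ are then those indexed by covers, and \eqref{Eq-Rep} applies.
\end{proof}

\subsection{Composition}

Given tense $t\colon R\to SF_\Phi$ and $u\colon S\to WG_{F\Phi}$, let $\Gamma(u\otimes t)$ be the composite
\[
R\xrightarrow{\ t\ }SF_\Phi\xrightarrow{\ uF_\Phi\ }WG_{F\Phi}F_\Phi\cong W(GF)_\Phi .
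\]
It is tense by (T1), natural in $R$ and $W$, and dinatural in $S$. For every full subcategory $\K$ of $\Germ(\B)$ we thus get
\[
\Gamma^\K(R,W)\colon\int^{S\in\K}\cJ[G](F\Phi)(S,W)\times\cJ[F](\Phi)(R,S)\longrightarrow\cJ[GF](\Phi)(R,W).
\]
We compare this with the \emph{$\K$-series} of a functor $H$ in $\cT_\B$ and its counit,
\[
N_\K H(Y)=\int^{S\in\K}\cT_\B(S,H)\times SY,\qquad \epsilon^\K\colon N_\K H\to H,\quad [u,w]\mapsto u(w).
\]
By \eqref{Eq-Rep} and Proposition~\ref{Prop-Mon}, $N_{\dn\B}H$ is the Newton series $\bar H$. The only large $\K$ we use is $\Germ(\B)$ itself. For it, the next two lemmas show that the equivalence classes making up these coends are indexed by sets, so that the coends exist.

\begin{lemma}\label{Lem-Reduce}
Let $H=WG_{F\Phi}$ and $X\in\Set^\A$. The component of $\epsilon^\K\colon N_\K H\to H$ at $F_\Phi X$ is isomorphic to the sum of the maps $\Gamma^\K(R_{X,\cF},W)$ over all filters $\cF$ on $\pi_0X$.
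\end{lemma}

\begin{proof}
Apply \eqref{Eq-Split} to $SF_\Phi$ and to $HF_\Phi$. The first decomposition is natural in $S$, so it passes through the coend. The element corresponding to $t$ is $t(\iota)$, and $u(t(\iota))$ is the element corresponding to $uF_\Phi\cdot t$.
\end{proof}

\begin{lemma}\label{Lem-Unique}
Let $H\in\cT_\B$ and $z\in HY$. If $R_{Y,s(z)}$ is isomorphic to an object of $\K$, then $z$ has exactly one preimage under $\epsilon^\K$.
\end{lemma}

\begin{proof}
We may suppose that $R_{Y,s(z)}$ is in $\K$. Then $[\hat z,\iota]$ is a preimage. Let $[u,w]$ be another, with $w\in SY$. Since $u$ is tense, $s(w)=s(z)$. So $\hat w\colon R_{Y,s(z)}\to S$ is a morphism of $\K$, and $u\hat w=\hat z$. Hence
\[
[u,w]=[u,\hat w(\iota)]=[u\hat w,\iota]=[\hat z,\iota].\qedhere
\]
\end{proof}

\begin{theorem}\label{Thm-Exact}
For all tense $F$ and $G$ and every $\Phi$,
\[
\Gamma\colon\cJ[G](F\Phi)\otimes_{\Germ(\B)}\cJ[F](\Phi)\longrightarrow\cJ[GF](\Phi)
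\]
is an isomorphism. It is natural in $F$, $G$ and $\Phi$, associative and unital. The lax chain rule is its restriction to evaluations: $\gamma(A,C)=\Gamma^\B(\ev_A,\ev_C)$.
\end{theorem}

\begin{proof}
For $\K=\Germ(\B)$, Lemma~\ref{Lem-Unique} makes $\epsilon^\K$ bijective. By Lemma~\ref{Lem-Reduce} every component of $\Gamma$ is a summand of a bijection, so is bijective.

Naturality follows from Lemma~\ref{Lem-Incr} and the interchange law. Given also $v\colon W\to W'L_{GF\Phi}$, both ways of reducing $v\otimes u\otimes t$ give $vG_{F\Phi}F_\Phi\cdot uF_\Phi\cdot t$, followed by identifications which agree by Lemma~\ref{Lem-Incr}(3). The jet of the identity is the hom functor of $\Germ(\A)$, and when $F$ or $G$ is an identity, $\Gamma$ is the action of the hom functor on a profunctor.

Finally, let $x\in\Delta[F](\Phi)(A,B)$ and $u\in\Delta[G](F\Phi)(B,C)\subseteq G(F\Phi+y_B)(C)$. Par\'e defines $\gamma(u\otimes x)$ as the image of $u$ under $G$ of the morphism $F\Phi+y_B\to F(\Phi+y_A)$ given by the inclusion and $x$. That morphism is $\theta_F\cdot(F\Phi+x)$, so the image is $\Gamma(u\otimes x)$.
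\end{proof}

\section{Newton series}

By Lemma~\ref{Lem-Reduce}, a chain rule involving only iterated partial differences is a statement about convergence of Newton series. We now decide when they converge.

\subsection{One coequalizer}

Consider the coequalizer of constant functors
\begin{equation}\tag{$*$}
\ul{\omega\times2}\ \rightrightarrows\ \ul\omega\longrightarrow\ul1,\qquad d_0(n,e)=n,\quad d_1(n,e)=n+e .
\end{equation}
It is reflexive, with common section $n\mapsto(n,0)$.

\begin{definition}
Let $\kappa$ be an infinite cardinal and $H\in\cT_\A$. An element of $H\ul\kappa$ is \emph{bounded} if it lies in $H\ul\alpha$ for some ordinal $\alpha<\kappa$. If all are, $H$ is \emph{$\kappa$-bounded}. A tense $F\colon\Set^\A\to\Set^\B$ is $\kappa$-bounded if every $\ev_BF$ is.
\end{definition}

This just says that the single colimit $\ul\kappa=\varinjlim_{\alpha<\kappa}\ul\alpha$ is preserved. It nevertheless constrains every element $x\in HX$. A function $h\colon\pi_0X\to\kappa$ gives a morphism $X\to\ul\kappa$, and (S1) yields:
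\begin{itemize}
\item[(B)] If $H$ is $\kappa$-bounded, every $h\colon\pi_0X\to\kappa$ is bounded on some member of $s(x)$.
\end{itemize}
Recall that an ultrafilter is countably complete if and only if it contains a fibre of every function to $\omega$.

\begin{proposition}\label{Prop-Coeq}
For $H$ in $\cT_\A$ the following are equivalent.
\begin{itemize}
\item[(1)] $H$ preserves the coequalizer $(*)$.
\item[(2)] $H$ is $\omega$-bounded.
\item[(3)] For every $X$ and $x\in HX$, the filter $s(x)$ is a finite intersection of countably complete ultrafilters.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\sim$ be the equivalence relation on $H\ul\omega$ generated by $Hd_0(w)\sim Hd_1(w)$. The map $H\ul\omega\to H\ul1$ is a split surjection, so (1) says that elements with the same image are equivalent.

(1)$\Rightarrow$(2). Both $d_i$ have finite fibres. By (S1), $Hd_i(w)$ is bounded if and only if $w\in H\ul I$ for some finite $I\subseteq\omega\times2$. This does not depend on $i$, so boundedness is invariant under $\sim$. Let $c\colon\omega\to\omega$ be constant at $0$. Any $z$ has the same image in $H\ul1$ as the bounded element $Hc(z)$, and is therefore bounded.

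(2)$\Rightarrow$(1). Let $z\in H\ul n$, and define $c_k\colon n\to\omega$ by $c_k(i)=\min(i,k)$. The function $e_k=(c_k,\,c_{k+1}-c_k)\colon n\to\omega\times2$ has $d_0e_k=c_k$ and $d_1e_k=c_{k+1}$. Hence $z=Hc_n(z)\sim Hc_0(z)$, and the latter depends only on the image of $z$ in $H\ul1$.

(2)$\Rightarrow$(3). Suppose the Boolean algebra of subsets of $\pi_0X$ modulo $s(x)$ is infinite. It then has a sequence of pairwise disjoint non-zero elements. Choose representatives $V_k$, and make them disjoint by removing from each the earlier ones. Each $V_k$ meets every member of $s(x)$. So the function equal to $k$ on $V_k$ and to $0$ elsewhere contradicts (B).

Thus only finitely many ultrafilters contain $s(x)$, and $s(x)$ is their intersection. By (B), each of them contains a finite union of fibres of any given $h\colon\pi_0X\to\omega$, and hence one fibre.

(3)$\Rightarrow$(2). Let $z\in H\ul\omega$. The projection $\pi_0\ul\omega\to\omega$ is constant on a member of each of the ultrafilters whose intersection is $s(z)$. It is bounded on the union of these members, which is in $s(z)$.
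\end{proof}

\subsection{Convergence}

Sifted colimits are those that commute with finite products in $\Set$. They include filtered colimits and reflexive coequalizers \citep{AdaRosVit10}. Say that a functor \emph{preserves quotients} if it preserves the coequalizer diagram formed by any epimorphism and its kernel pair. Kernel pairs are reflexive, so a functor preserving reflexive coequalizers preserves quotients.

\begin{lemma}\label{Lem-Free}
Let $t\colon H\to H'$ be a transformation between functors $\Set^\A\to\Set$ that preserve quotients. If $t$ is invertible at all free objects, it is invertible.
\end{lemma}

\begin{proof}
Given $\Phi$, choose epimorphisms $X\to\Phi$ and $Y\to X\times_\Phi X$ with $X$ and $Y$ free. A functor preserving quotients preserves epimorphisms. So both $H$ and $H'$ take $Y\rightrightarrows X\to\Phi$ to a coequalizer.
\end{proof}

A cardinal $\kappa$ is \emph{measurable} if it is uncountable and carries a non-principal $\kappa$-complete ultrafilter. Such cardinals are inaccessible.

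\begin{theorem}\label{Thm-Conv}
For a tense $F\colon\Set^\A\to\Set^\B$ the following are equivalent.
\begin{itemize}
\item[(1)] The Newton series of $F$ converges.
\item[(2)] $F$ preserves sifted colimits.
\item[(3)] $F$ preserves reflexive coequalizers and is $\kappa$-bounded for every measurable $\kappa$.
\item[(4)] $F$ preserves quotients and is $\kappa$-bounded for $\kappa=\omega$ and every measurable $\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
All four conditions are tested on the functors $H=\ev_BF$.

(1)$\Rightarrow$(2). Finite products of evaluations preserve sifted colimits, and $\bar H$ is a colimit of such products.

(2)$\Rightarrow$(3) is clear, and (3)$\Rightarrow$(4) follows from Proposition~\ref{Prop-Coeq}.

(4)$\Rightarrow$(1). Let $X$ be free and $x\in HX$. By Proposition~\ref{Prop-Coeq}, $s(x)$ is a finite intersection of countably complete ultrafilters. Suppose one of them, $\cU$, is not principal. Let $\kappa$ be least such that $\pi_0X$ has a partition into $\kappa$ sets outside $\cU$, and let $h\colon\pi_0X\to\kappa$ have these sets as fibres. Then $\kappa>\omega$. A union of fewer than $\kappa$ sets outside $\cU$ is outside $\cU$, since otherwise we could make them disjoint and add the complement to get a smaller partition.

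It follows that $\{V\subseteq\kappa\mid h^{-1}V\in\cU\}$ is a $\kappa$-complete ultrafilter containing no bounded set. So $\kappa$ is measurable, and $h$ is unbounded on every member of $s(x)\subseteq\cU$. This contradicts (B).

The ultrafilters are therefore principal. As $X$ is free, Proposition~\ref{Prop-Mon}(1) shows that $R_{X,s(x)}$ is a finite product of evaluations. By Lemma~\ref{Lem-Unique}, $\bar H\to H$ is bijective at $X$. Both functors preserve quotients, so Lemma~\ref{Lem-Free} finishes the proof.
\end{proof}

Boundedness can be ensured by a growth condition. The counting argument is in the spirit of \citet{Kou71}.

\begin{corollary}
Let $F$ be tense and preserve quotients. If $|F(\ul\kappa)(B)|<2^\kappa$ for all $B$, whenever $\kappa$ is $\omega$ or measurable, then the Newton series of $F$ converges.
\end{corollary}

\begin{proof}
Let $H=\ev_BF$ and suppose $z\in H\ul\kappa$ is unbounded. The set $I$ of binary sequences of length less than $\kappa$ has cardinality $\kappa$. For $b\in2^\kappa$ define $h_b\colon\kappa\to I$ by $h_b(\alpha)=b|\alpha$. If $b\ne c$, then $h_b^{-1}(\operatorname{im}h_c)$ is bounded. By (S1), $Hh_b(z)$ is not in $H(\ul{\operatorname{im}h_c})$, so it differs from $Hh_c(z)$. Thus $|H\ul\kappa|=|H\ul I|\ge2^\kappa$, a contradiction.
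\end{proof}

\subsection{Counterexamples}

No clause of Theorem~\ref{Thm-Conv}(4) can be omitted. To see this for the measurable cardinals we need a familiar property of ultraproducts.

\begin{lemma}\label{Lem-Ultra}
If $X$ is free and $\cU$ is a countably complete ultrafilter, then $R_{X,\cU}$ preserves coequalizers.
\end{lemma}

\begin{proof}
For $X=\sum y_{A_i}$, an element of $R_{X,\cU}(Z)$ is the germ of a family $a_i\in ZA_i$. Let $q$ be the coequalizer of $Y\rightrightarrows Z$. Families lift along $q$, so $R_{X,\cU}(q)$ is onto.

If $qa_i=qb_i$ on a member of $\cU$, choose for each such $i$ a zigzag of elements of $YA_i$ joining $a_i$ to $b_i$. There are countably many possibilities for its length and the orientations of its steps. So these are constant on a member of $\cU$, and the germs of the steps join $[a]$ to $[b]$.
\end{proof}

\begin{example}\label{Ex-Ultra}
Let $\kappa$ be $\omega$ or measurable, let $\cU$ be a non-principal $\kappa$-complete ultrafilter on $\kappa$, and fix $A$ in $\A$. The direction $D(\Phi)=(\Phi A)^\kappa/\cU$ preserves finite limits and epimorphisms, hence quotients. It is not $\kappa$-bounded, because of the germ of the identity of $\kappa$. It is $\mu$-bounded for every other regular $\mu$: a function $\kappa\to\mu$ is constant on a member of $\cU$ if $\mu<\kappa$, and bounded if $\mu>\kappa$. When $\kappa$ is measurable, $D$ preserves all coequalizers.
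\end{example}

Together with Theorem~\ref{Thm-Conv} this gives the following.

\begin{corollary}\label{Cor-Meas}
The statement ``a tense functor is soft analytic if and only if it preserves reflexive coequalizers'' is equivalent to the non-existence of measurable cardinals.
\end{corollary}

The clause about quotients has no counterpart in one variable. As usual, \emph{finitary} means preserving filtered colimits.

\begin{proposition}
Every finitary tense functor $\Set^\A\to\Set$ is soft analytic if and only if $\A$ is equivalent to a discrete category.
\end{proposition}

\begin{proof}
If $\A$ is discrete, epimorphisms split, and quotients are split coequalizers. A finitary tense functor then satisfies Theorem~\ref{Thm-Conv}(4).

Conversely, assume that all finitary tense functors are soft analytic. If $X$ is finitely presentable, then $\Set^\A(X,-)$ is one of them, so it preserves epimorphisms and $X$ is projective.

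Given $f\colon A\to A'$, let $X$ be the pushout of $y_f\colon y_{A'}\to y_A$ with itself. It is connected, so a section of $y_A+y_A\to X$ lands in one summand. One pushout injection is thus onto, which forces $y_f$ to be onto. So $f$ has a left inverse. As $f$ was arbitrary, $\A$ is a groupoid.

Now let $f\colon A\to A$. The coequalizer of $1$ and $y_f$ has a section, which gives an endomorphism $e$ of $y_A$ with $e\cdot y_f=e$. Since $e$ is invertible, $f=1$.
\end{proof}

\subsection{More variables}

The functors in these counterexamples can all be recovered by using more directions. Let $\D$ be an essentially small full subcategory of the directions on $\Set^\A$. For $P\colon\dn\D\nrightarrow\B$ and a tense $F$, put
\begin{align*}
\widetilde P(\Phi)(B)&=\int^{\vec D\in\dn\D}P(\vec D;B)\times D_1\Phi\times\dots\times D_n\Phi,\\
\Delta_\D[F](\vec D;B)&=\cT_\A(M_{\vec D},\ev_BF).
\end{align*}
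The case $\D=\A$ of the next statement is Par\'e's pair of theorems on Newton series.

\begin{proposition}\label{Prop-Adj}
The functor $\widetilde{(\ )}\colon\Prof(\dn\D,\B)\to\Tense(\Set^\A,\Set^\B)$ is left adjoint to $\Delta_\D$. The counit is $\epsilon^{\dn\D}$, and the unit is invertible.
\end{proposition}

\begin{proof}
By (T2) we may take $\B=\mathbf 1$. By (T3), $\widetilde P$ is the colimit in $\cT_\A$ of the $M_{\vec D}$ weighted by $P$. This gives the adjunction and its counit. By \eqref{Eq-Split}, $\cT_\A(M_{\vec E},-)$ is a summand of an evaluation functor, so it preserves colimits. With Proposition~\ref{Prop-Mon}(2), the unit is therefore the isomorphism
\[
P(\vec E)\cong\int^{\vec D}P(\vec D)\times\dn\D(\vec E,\vec D)\cong\cT_\A(M_{\vec E},\widetilde P).\qedhere
\]
\end{proof}

Let $\lambda$ be a regular cardinal. A functor is \emph{$\lambda$-accessible} if it preserves $\lambda$-filtered colimits. An object of $\Set^\A$ is $\lambda$-presentable if and only if it has a presentation with fewer than $\lambda$ generators and relations, and every object is a $\lambda$-filtered colimit of such \citep{AdaRos94}.

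\begin{theorem}\label{Thm-Class}
In each case below, Newton summation is an equivalence from $\Prof(\dn\D,\B)$ to the full subcategory of $\Tense(\Set^\A,\Set^\B)$ on the $\lambda$-accessible functors with the stated property.
\begin{itemize}
\item[(1)] $\D$ consists of all directions $R_{X,\cU}$ with $X$ $\lambda$-presentable. The property is that every element has finite order.
\item[(2)] $\D$ consists of those in \textup{(1)} with $\cU$ countably complete. The property is preservation of the coequalizer $(*)$.
\item[(3)] $\D$ consists of those in \textup{(2)} with $X$ free. The property is preservation of all reflexive coequalizers.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{Prop-Adj} summation is full and faithful. It remains to find its image, and we may take $\B=\mathbf 1$.

A presentation of $X$ restricts to one of each $X_U$. So if $X$ is $\lambda$-presentable, $R_{X,\cU}$ is a colimit of $\lambda$-accessible functors. Hence the directions in $\D$, their finite products, and every $\widetilde P$ are $\lambda$-accessible.

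Each element of $\widetilde P$ is the image of an element of some $M_{\vec D}$ under a tense transformation. By (S2) and (S3), its filter is a finite intersection of direct images of the ultrafilters defining the $D_i$. These are ultrafilters, which gives the property in (1). In case (2) they are countably complete, and Proposition~\ref{Prop-Coeq} applies. In case (3) the directions preserve reflexive coequalizers by Lemma~\ref{Lem-Ultra}. So do their finite products, and therefore so does $\widetilde P$.

Conversely, let $H$ be $\lambda$-accessible with the stated property. Let $X$ be $\lambda$-presentable, and in case (3) also free. By Propositions~\ref{Prop-Coeq} and~\ref{Prop-Mon}(1), every $R_{X,s(x)}$ with $x\in HX$ is isomorphic to a monomial in $\D$. By Lemma~\ref{Lem-Unique} the counit is bijective at $X$. It is then bijective at all $\lambda$-filtered colimits of such $X$. In cases (1) and (2) these are all objects. In case (3) they include all free objects, and Lemma~\ref{Lem-Free} applies.
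\end{proof}

Take $\lambda=\omega$ in (2). Then $\pi_0X$ is finite, so the ultrafilters are principal. Finitary tense functors are $\omega$-bounded, and we get:

\begin{corollary}\label{Cor-Fin}
Every finitary tense functor is the sum of its Newton series in the directions $\Set^\A(X,-)$, where $X$ is connected and finitely presentable.
\end{corollary}

\section{Chain rules of finite order}

We return to $F\colon\Set^\A\to\Set^\B$ and $G\colon\Set^\B\to\Set^\bC$. For $1\le k\le\infty$, let $\dn_k\B$ be the full subcategory of $\dn\B$ on the non-empty sequences of length at most $k$. Let $\vec A$ have length $n\ge1$. By Proposition~\ref{Prop-Cover}, $\Gamma^{\dn_k\B}(M_{\vec A},\ev_C)$ is a \emph{Fa\`a di Bruno map}
\begin{multline*}
\Gamma_k\colon\int^{\vec B\in\dn_k\B}\Delta_{\vec B}[G](F\Phi)(C)\times\sum_{U_1\cup\dots\cup U_m=n}\ \prod_{j=1}^m\Delta_{\vec A|U_j}[F](\Phi)(B_j)\\
\longrightarrow\ \Delta_{\vec A}[GF](\Phi)(C),
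\end{multline*}
where $m$ is the length of $\vec B$. It involves only iterated partial differences, and for $k=n=1$ it is $\gamma$.

\subsection{The outer functor}

Say that $G$ has \emph{degree at most $k$} if $\Delta_{\vec B}[G]=0$ for all $\vec B$ of length $k+1$, and hence for all longer $\vec B$. For $k=\infty$ this is no condition.

\begin{theorem}\label{Thm-Outer}
For a tense $G$ and $1\le k\le\infty$ the following are equivalent.
\begin{itemize}
\item[(1)] $\Gamma_k$ is invertible for every $\A$, every tense $F$, and all $\Phi$, $\vec A$, $C$.
\item[(2)] $\Gamma_k$ is invertible for $n=1$, $\Phi=0$, all $C$, and all linear functors $F\colon\Set\to\Set^\B$, $F(I)=I\cdot Y$.
\item[(3)] $G$ preserves sifted colimits and has degree at most $k$.
\end{itemize}
In particular, the full Fa\`a di Bruno formula holds for all $F$ if and only if the Newton series of $G$ converges.
\end{theorem}

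\begin{proof}
(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Let $H=\ev_CG_0$, and apply Lemma~\ref{Lem-Reduce} with $X=1$, so that $F_0X=Y$. There are two filters on a one-point set. The proper one contributes $\Gamma_k$. The improper one contributes a map into $H0=\emptyset$, which is necessarily bijective. Hence $H\cong N_{\dn_k\B}H$.

Thus $G=G0+G_0$ preserves sifted colimits. Moreover each element of $G(Y)$ lies in $G(Y_V)$ for some set $V$ of at most $k$ components. So for finite $k$ there are no new elements in $G(\Psi+y_{B_1}+\dots+y_{B_{k+1}})$.

(3)$\Rightarrow$(1). Let $\Psi=F\Phi$ and $H=\ev_CG_\Psi$. The functor $\Psi+-$ preserves connected colimits, which include the sifted ones. So $\ev_CG(\Psi+-)$ and its summand $H$ preserve sifted colimits. By Theorem~\ref{Thm-Conv}, $\epsilon^{\dn\B}$ is invertible for $H$.

The coefficient $\cT_\B(M_{\vec B},H)$ is $H0=\emptyset$ for the empty sequence and $\Delta_{\vec B}[G](\Psi)(C)$ otherwise. It is therefore empty outside $\dn_k\B$. Objects with empty coefficient contribute neither generators nor relations to the coend. So $\epsilon^{\dn_k\B}$ is invertible, and Lemma~\ref{Lem-Reduce} gives (1).
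\end{proof}

\begin{corollary}
The lax chain rule $\gamma$ is invertible for all $F$ if and only if $G\cong\Theta+P\otimes(\ )$ for some $\Theta\in\Set^\bC$ and $P\colon\B\nrightarrow\bC$. If there is no measurable cardinal, this holds if and only if $G$ preserves pushouts.
\end{corollary}

\begin{proof}
If $\gamma$ is always invertible, the proof of (2)$\Rightarrow$(3) with $k=1$ gives $G_0\cong\Delta[G](0)\otimes(\ )$. Conversely, a functor of the stated form preserves connected colimits, so sifted colimits and pushouts. A tense functor preserving pushouts has degree at most $1$, since $\Psi+Y+Z$ is the pushout of $\Psi+Y$ and $\Psi+Z$ over $\Psi$. So Theorem~\ref{Thm-Outer} applies.

For the last claim, the coequalizer of a reflexive pair is also its pushout. Now use Corollary~\ref{Cor-Meas} and Theorem~\ref{Thm-Outer}.
\end{proof}

With more directions, the Fa\`a di Bruno formula holds for more functors, among them all finitary tense ones.

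\begin{corollary}
Let $\D$ be one of the categories of directions on $\Set^\B$ in Theorem~\ref{Thm-Class}, and let $G$ be in the corresponding class. Then for every tense $F$ and $n\ge1$,
\[
\Delta_{\vec A}[GF](\Phi)(C)\cong\int^{\vec D\in\dn\D}\Delta_\D[G_{F\Phi}](\vec D;C)\times\sum_{U_1\cup\dots\cup U_m=n}\ \prod_{j=1}^mD_j\bigl(\Delta_{\vec A|U_j}[F](\Phi)\bigr).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{Lem-Reduce} and Proposition~\ref{Prop-Cover}, it suffices to show that each $G_\Psi$ is in the same class as $G$. As a summand of $G(\Psi+-)$, it inherits preservation of $\lambda$-filtered colimits and of reflexive coequalizers. Suppose that $z\in G_\Psi(Y)(C)$, viewed as an element of $G(\Psi+Y)(C)$, has filter $\bigcap\cU_i$. Then its filter on $\pi_0Y$ is the intersection of the restrictions of those $\cU_i$ that contain $\pi_0Y$. With Proposition~\ref{Prop-Coeq}, this deals with cases (1) and (2).
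\end{proof}

\subsection{The inner functor}

\begin{theorem}\label{Thm-Inner}
Fix a tense $F$, an object $\Phi$, a sequence $\vec A$ of length $n\ge1$, and $1\le k\le\infty$. Put $X=\sum y_{A_i}$ and $Y=F_\Phi X$. Then $\Gamma_k$ is invertible for every tense $G$ if and only if one of the following holds.
\begin{itemize}
\item[(a)] The non-empty $U\subseteq n$ with $\Delta_{\vec A|U}[F](\Phi)\ne0$ do not cover $n$.
\item[(b)] $Y$ is a retract of a finite sum of at most $k$ representables.
\end{itemize}
In particular, $\gamma$ is invertible at $\Phi$ for all $G$ if and only if each $\Delta_A[F](\Phi)$ is $0$ or a retract of a representable.
\end{theorem}

\begin{proof}
Let $\Psi=F\Phi$. By \eqref{Eq-Cube}, condition (a) says that $F_\Phi(X_V)=Y$ for some $V\subsetneq n$. Then $GF(\Phi+X)$ has no new elements, so $\Gamma_k$ has empty codomain and is bijective.

Suppose (b) holds, with $Y$ a retract of the sum $Z$, and let $H=\ev_CG_\Psi$. Since $H0=\emptyset$, every $R_{Z,s(z)}$ with $z\in HZ$ is a product of between $1$ and $k$ evaluations. By Lemma~\ref{Lem-Unique}, $\epsilon^{\dn_k\B}$ is bijective at $Z$, and hence at its retract $Y$. Now apply Lemma~\ref{Lem-Reduce}.

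Conversely, suppose that (a) fails and that $\Gamma_k$ is onto for the tense functor $G=\Set^\B(Y,-)$. The injection $j\colon Y\to\Psi+Y$ is an element of $GF(\Phi+X)$, and it is new because (a) fails. So it is in the image of $\Gamma_k$. By Lemma~\ref{Lem-Reduce} this means that $j$ factors as
\[
Y\xrightarrow{\ u\ }\Psi+Z\xrightarrow{\ \Psi+w\ }\Psi+Y
\]
with $Z$ a finite sum of at most $k$ representables. Then $u$ lands in $Z$ and $wu=1_Y$, which is (b).
\end{proof}

\begin{example}
In one variable $\gamma$ is monic \citep{Par24a}. In several variables the higher terms can impose relations as well as add elements. Let $\B$ be a non-trivial group $Q$, let $F\colon\Set\to\Set^\B$ give a set the trivial action, and let $G(Y)$ be the set $Y\times Y$. At $\Phi=0$ the domain of $\gamma$ is $(Q\times Q)/Q$, which has $|Q|$ elements, while its codomain is a point. By Theorem~\ref{Thm-Outer}, $\Gamma_2$ is invertible.
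\end{example}

\subsection{Concluding remark}

Theorem~\ref{Thm-Exact} covers all tense functors, but Theorem~\ref{Thm-Class} does not, and no change of variables preserving finite sums could remedy this. Let $E\colon\Set^\A\to\Set^\D$ be any functor preserving finite coproducts, and follow it by a soft analytic functor. An element of the composite is a class $[p,e_1,\dots,e_n]$. Each $s(e_i)$ is an ultrafilter, and the filter of the class contains their intersection. So the class has finite order. Among $\lambda$-accessible functors, case (1) of Theorem~\ref{Thm-Class} is thus the most that such series can reach. It excludes, for example, $\Phi\mapsto(\Phi A)^\omega$, whose universal element has filter $\{\omega\}$.

Tenseness is also essential in passing from reflexive coequalizers to filtered colimits. The endofunctor $I\mapsto(\mathbb Z[I])^\omega$ of $\Set$ preserves reflexive coequalizers, because the free and forgetful functors for abelian groups do and products of abelian groups are exact. It is not finitary.

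\end{document}
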